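\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\chK}{\check{K}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\amb}{\mathrm{amb}}
\DeclareMathOperator{\SQDM}{SQDM}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pdeg}{pdeg}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
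\newtheorem{notn}[thm]{Notation}

\begin{document}

\title[Global Hodge bundles of quantum $D$-modules]{Global Hodge bundles of quantum $D$-modules and their stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N35, 53D45, 14D07}
\keywords{quantum cohomology, second structure connection, Hodge filtration, Yukawa coupling, Higgs bundle}

\begin{abstract}
Let $X$ be a Fano manifold and $Z$ a smooth anticanonical hypersurface. We show, without using a mirror, that the A-model Hodge filtrations of $Z$ and of $K_X$ extend as algebraic subbundles to the whole complement of the discriminant. We compute the Hodge bundles and the Yukawa couplings from the quantum cohomology of $X$. When quantum multiplication by $c_1(X)$ has distinct eigenvalues, we prove that the Higgs bundle of $Z$ on the anticanonical line is polystable of degree zero, so that it is the Higgs bundle of a polarized complex variation of Hodge structure. We also identify all the intermediate second structure connections. These results address two questions of Iritani, Mann and Mignon.
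\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The genus-zero Gromov-Witten invariants of a Calabi-Yau manifold define a variation of Hodge structure near the large radius limit point \cite{CK}. Mirror symmetry predicts that this germ comes from a family of projective varieties. If so, it has strong global properties. Its Hodge filtration consists of algebraic subbundles wherever the connection is non-singular, its Yukawa couplings are rational functions, and its associated graded Higgs bundle is polystable. For hypersurfaces in toric varieties such statements come from the mirror family and its Jacobian ring \cite{Griffiths,Batyrev}. For a general ambient space no mirror family is known.

Let $X$ be a Fano manifold of dimension $n\ge 2$ and let $\iota\colon Z\hookrightarrow X$ be a smooth anticanonical hypersurface. Put $\rho=c_1(X)$. Dubrovin's second structure connections $\check\nabla^{(\sigma)}$ are algebraic flat connections on
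\[
B=(\bT\times\cc_x)\setminus\Sigma,\qquad
\bT=H^2(X,\cc)/2\pi\sqrt{-1}H^2(X,\zz),\qquad
\Sigma=\{\det(x-\rho\,\bullet_\tau)=0\}.
\]
Iritani, Mann and Mignon \cite{IMM}, building on \cite{CG}, identified $\check\nabla^{(-\frac{n+1}{2})}$ with the small quantum $D$-module of $K_X$, and its dual $\check\nabla^{(\frac{n+1}{2})}$ with the Euler-twisted one. They identified the image $\cA$ of a natural map between the two with the ambient part quantum $D$-module of $Z$. They also described the Hodge filtrations near the large radius limit point. They asked where these filtrations fail to be subbundles and how they extend along $\Sigma$ \cite[\S5.8]{IMM}, and what the connections with intermediate $\sigma$ mean \cite[\S5.7]{IMM}.

Our first result gives a substitute for the Jacobian ring. Write $H_{\le k}=\bigoplus_{j\le k}H^{2j}(X,\cc)$ and set
\[
J_k=(H_{\le k}\otimes\cO)\big/(x-\rho\,\bullet_\tau)(H_{\le k-1}\otimes\cO).
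\]
Let $\xi\colon J_k\to J_{k+1}$ be the map induced by the inclusion $H_{\le k}\subset H_{\le k+1}$.

\begin{thm}[see Theorems \ref{thm:local}, \ref{thm:ambient} and Corollary \ref{cor:yukawa}]
\label{thm:intro1}
Let $X$ be any Fano manifold.
\begin{enumerate}
\item The A-model Hodge filtrations of the local, Euler-twisted and ambient part quantum $D$-modules extend to filtrations by algebraic subbundles on all of $B$.
\item The graded pieces are the $J_k$ for $K_X$, and the $\xi J_k$ for $Z$. The Higgs field is induced by the quantum product of $X$.
\item In the coordinates of $\bT$, and after multiplication by the square of the regularized quantum period, the Yukawa couplings of $Z$ are
\[
\int_X(1-\rho\,\bullet_\tau)^{-1}(\beta_1\bullet_\tau\cdots\bullet_\tau\beta_{n-1}),\qquad \beta_i\in H^2(X).
\]
\end{enumerate}
\end{thm}

Part (3) is an analogue, for an arbitrary Fano manifold, of the toric residue formula of Batyrev and Materov \cite{BM}. Our main result uses part (2) to prove a global positivity property.

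\begin{thm}[see Theorem \ref{thm:stable} and Corollary \ref{cor:vhs}]
\label{thm:intro2}
Suppose that $\rho\,\bullet_\tau$ has distinct eigenvalues on $H^{\mathrm{ev}}(X)$ at a point $\tau\in\bT$, and let $C\subset B$ be the punctured line over $\tau$. Then the parabolic Higgs bundle associated with $\cA|_C$ and its Hodge filtration is polystable of degree zero. Consequently there is a polarized complex variation of Hodge structure on all of $C$ whose Hodge bundles and Higgs field are those of the A-model of $Z$.
\end{thm}

Equivalently, the $tt^*$-equations \cite{CV} for this Higgs bundle have a positive definite solution on all of $C$, with growth at the punctures prescribed by the quantum connection. Near the large radius limit point, positivity of the $tt^*$-metric of quantum cohomology is due to Iritani \cite{Iritani}. The proof of Theorem \ref{thm:intro2} is algebraic, apart from the final use of Simpson's correspondence \cite{Simpson}. Along the way we determine the canonical extensions of the Hodge bundles across $\Sigma$ on such lines.

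We fall short of the full prediction of mirror symmetry in two respects. We do not prove that the flat connection produced by Theorem \ref{thm:intro2} is the quantum connection itself: only the Higgs bundles are shown to agree. We also do not treat stability when $\rho\,\bullet_\tau$ has multiple eigenvalues.

The last result concerns the intermediate connections.

\begin{thm}[see Theorem \ref{thm:intermediate}]
For $1\le l\le\frac{n+1}{2}$, the connection $\check\nabla^{(l-\frac{n+1}{2})}$ is the direct sum of a trivial connection and of the part $\rho H^{\mathrm{ev}}(X)+\bigoplus_{j\ge l}H^{2j}(X)$ of the small quantum $D$-module of $K_X$. The other intermediate connections are the duals of these.
\end{thm}

The mechanism behind this statement, that a resonant Euler transform only adds or removes trivial constituents, is familiar from middle convolution \cite{Katz}.

In \S\ref{sec:review} we collect the results of \cite{IMM} that we use. The three theorems are proved in \S\ref{sec:hodge}, \S\ref{sec:stability} and \S\ref{sec:intermediate} respectively. In \S\ref{sec:example} we work out the bicubic threefold. The hypersurface $Z$ is needed only to interpret $\cA$; the statements about $\cA$ do not require its existence.

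\begin{notn}
The following symbols are fixed in all sections.
\begin{center}
\begin{tabular}{ll}
$H$, $H_k$ & $H^{\mathrm{ev}}(X,\cc)$ and $H^{2k}(X,\cc)$; similarly $H_{\le k}$ and $H_{\ge k}$.\\
$\sfd$ & the operator on $H$ which is multiplication by $k$ on $H_k$.\\
$(a,b)$ & the Poincar\'e pairing $\int_Xa\cup b$.\\
$\rho a$ & the cup product of $c_1(X)$ with $a$.\\
$E$, $R$ & the operators $\rho\,\bullet_\tau$ and $(x-E)^{-1}$.
\end{tabular}
\end{center}
\end{notn}

\section{The chain of second structure connections}
\label{sec:review}

In this section we arrange the second structure connections in a chain and recall the meaning of its two ends.

\subsection{Connections, morphisms and pairings}
Since $X$ is Fano, the small quantum product is algebraic on $\bT$, and the degree axiom gives
\begin{equation}\label{eq:degree}
H_{\le j}\bullet_\tau H_{\le k}\subset H_{\le j+k},\qquad
Ea-\rho a\in H_{\le k}\quad\text{for }a\in H_{\le k}.
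\end{equation}
The operator $E$ is self-adjoint, and the adjoint of $\sfd$ is $n-\sfd$. By Hard Lefschetz, $\rho$ is injective on $H_k$ when $2k<n$.

For $0\le l\le n+1$, let $V_l$ be the bundle $H\otimes\cO_B$ with the connection $\check\nabla^{(l-\frac{n+1}{2})}$. Explicitly,
\begin{equation}\label{eq:conn}
\nabla_x=\partial_x+(\sfd-l)R,\qquad
\nabla_\beta=\partial_\beta-(\sfd-l)R\,(\beta\,\bullet_\tau),\qquad\beta\in H^2(X).
\end{equation}
By \cite[Theorem 9.4]{Hertling}, the following morphism and non-degenerate pairing are flat:
\[
\delta_l=(\sfd-l)R\colon V_{l+1}\to V_l,\qquad
g(u,v)=(u,Rv)\colon V_l\times V_{n+1-l}\to\cO.
\]
Taking adjoints gives
\begin{equation}\label{eq:adjoint}
g(\delta_lu,v)=-g(u,\delta_{n-l}v).
\end{equation}
Put $p_l=\delta_0\circ\cdots\circ\delta_{l-1}\colon V_l\to V_0$ and $\cA=\im p_{n+1}$. As the image of a flat morphism, $\cA$ is a flat subbundle. For a constant section $a\in H$, formula \eqref{eq:conn} gives
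\begin{equation}\label{eq:derivative}
\nabla_xp_l(a)=p_{l+1}(a),\qquad \nabla_\beta p_l(a)=-p_{l+1}(\beta\bullet_\tau a).
\end{equation}
For any section $a$, the definition of $\delta_l$ gives
\begin{equation}\label{eq:reduction}
p_{l+1}\big((x-E)a\big)=p_l\big((\sfd-l)a\big).
\end{equation}
We will use \eqref{eq:reduction} in the way that Griffiths \cite{Griffiths} uses reduction of the order of pole.

\subsection{Comparison with quantum $D$-modules}
We need the following results of \cite[\S\S5.4--5.8]{IMM}. They hold for $\tau$ near the large radius limit and $|x|>c$, where any $c>0$ is allowed after shrinking the neighbourhood.

(a) There is a multi-valued flat isomorphism $\chK\colon V_0\to(H\otimes\cO,d)$ with $\chK(\cA)=\rho H\otimes\cO$. For $a\in H_k$ it satisfies
\begin{equation}\label{eq:solution}
\chK(p_ka)=(-1)^ke^\tau x^{-\rho}\Big(a+\sum_{d\ne0}N_{a,d}\,e^{\tau(d)}x^{-\rho(d)}\prod_{j=0}^{\rho(d)-1}(\rho+j)\Big).
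\end{equation}
Here $d$ runs over effective classes and the classes $N_{a,d}\in H$ are given by two-point descendant invariants. The series depends only on the monomials $e^{\tau(d)}x^{-\rho(d)}$, and $\rho(d)>0$. Hence (a) holds for every $\tau$ when $|x|$ is large.

(b) Up to a mirror map, $V_0$ is isomorphic to $\SQDM(K_X)|_{z=1}$ by $\psi_\loc=L_\loc\,e^{\pi\sqrt{-1}\rho}\chK$. The fundamental solution $L_\loc$ preserves $\rho H$ (by quantum Serre duality) and each $H_{\ge l}$ (by homogeneity). Dually, $V_{n+1}$ is isomorphic to the Euler-twisted module $\SQDM_\eu|_{z=1}$. Up to constant signs, these isomorphisms take $g$ to $((-1)^{\sfd}\,\cdot\,,\cdot)$ and $p_{n+1}$ to $\rho\,\cup$. They identify $\cA$ with $\iota_*\SQDM_\amb(Z)|_{z=1}$.

(c) Under $\psi_\loc$, the A-model Hodge filtration $F^{n-k}=H_{\le k}$ corresponds to the subsheaf
\[
F_k=\sum_{j\le k}p_j(H_{\le j}\otimes\cO)\subset V_0.
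\]
The Hodge filtration of $V_{n+1}$ is the annihilator of this one.

\section{Global Hodge bundles}
\label{sec:hodge}

In this section we prove Theorem \ref{thm:intro1}. All sheaves are on $B$. Since $x-E$ is invertible there, $J_k$ is locally free of rank $\dim H_k$.

\subsection{The local theory}

\begin{thm}\label{thm:local}
The sheaves $F_k$ are subbundles of $V_0$ on all of $B$, we have $F_n=V_0$, and $p_k$ induces an isomorphism $J_k\cong F_k/F_{k-1}$. The Higgs field $\theta=\gr\nabla$ is given by $\theta_x=\xi$ and $\theta_\beta=-\beta\,\bullet_\tau$.
\end{thm}

\begin{proof}
The image of $\delta_l$ is $\bigoplus_{k\ne l}H_k\otimes\cO$, so $V_l=\delta_l(V_{l+1})\oplus(H_l\otimes\cO)$. Iterating, we obtain
\begin{equation}\label{eq:image}
p_l(V_l)=\cA+\sum_{j=l}^np_j(H_j\otimes\cO).
\end{equation}
Since $\cA\subset p_n(V_n)\subset F_n$, the case $l=0$ shows that $F_n=V_0$.

By \eqref{eq:reduction}, $p_k$ maps $(x-E)(H_{\le k-1}\otimes\cO)$ into $F_{k-1}$. Thus it induces a surjection $J_k\to F_k/F_{k-1}$. The ranks of the sources and the generic ranks of the targets both add up to $\dim H$. Each kernel is therefore a torsion subsheaf of a locally free sheaf, and so vanishes. Then $V_0/F_k$ is an iterated extension of vector bundles, and $F_k$ is a subbundle. The formula for $\theta$ is \eqref{eq:derivative}.
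\end{proof}

Taking annihilators gives the corresponding statement for $V_{n+1}$.

\begin{rem}
This proof uses only the first inclusion in \eqref{eq:degree}. It therefore applies in the setting of \cite{IMM}, where $-K_X$ is only nef, wherever the small quantum product converges.
\end{rem}

\subsection{The Calabi-Yau hypersurface}

\begin{defi}
Put $G_k=p_{k+1}(H_{\le k}\otimes\cO)\subset V_0$.
\end{defi}

For $a\in H_{\le k-1}\otimes\cO$ we have
\begin{equation}\label{eq:lift}
a=\delta_k\big((x-E)(\sfd-k)^{-1}a\big),\qquad (x-E)(\sfd-k)^{-1}a\in H_{\le k}\otimes\cO.
\end{equation}
Hence $G_0\subset G_1\subset\cdots\subset G_n=\cA$. By \eqref{eq:adjoint} we have $g(u,p_{n+1}u')=(-1)^{n+1}g(p_{n+1}u,u')$. Therefore the formula
\[
S(p_{n+1}u,v)=g(u,v),\qquad v\in\cA,
\]
defines a flat, non-degenerate, $(-1)^{n+1}$-symmetric pairing on $\cA$. By (b) it is, up to a constant sign, the flat pairing of $\SQDM_\amb(Z)$.

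\begin{thm}\label{thm:ambient}
\begin{enumerate}
\item We have $G_k=\cA\cap F_{k+1}$. These sheaves are subbundles on all of $B$, with $G_k/G_{k-1}\cong\xi J_k$ and $G_{n-1}=\cA$. Near the large radius limit, $G_k$ is the step $F^{n-1-k}$ of the A-model Hodge filtration of $Z$.
\item For $a\in H_{\le k}\otimes\cO$ and $b\in H_{\le n-1-k}\otimes\cO$,
\begin{equation}\label{eq:residue}
S(p_{k+1}a,\,p_{n-k}b)=(-1)^{n-k}(a,Rb).
\end{equation}
Moreover $G_{k-1}^\perp=G_{n-1-k}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By \eqref{eq:degree}, $J_{k+1}/\xi J_k=(H_{k+1}/\rho H_k)\otimes\cO$. Thus $\xi J_k$ is a subbundle of $J_{k+1}$ of rank $\dim\rho H_k$. We have $G_k\subset\cA\cap F_{k+1}$, and the image of $G_k$ in $J_{k+1}$ is $\xi J_k$. Hence
\[
\xi J_k\subset(\cA\cap F_{k+1})/(\cA\cap F_k)\subset J_{k+1}.
\]
By (a), $\rk\cA=\dim\rho H=\sum_k\rk\xi J_k$. It follows that $\cA\cap F_0=0$ and that the first inclusion is generically an equality. Since $\xi J_k$ is saturated, it is an equality everywhere. Induction on $k$ now gives $G_k=\cA\cap F_{k+1}$, with locally free successive quotients. By (b) and (c), $\psi_\loc(G_k)=\rho H\cap H_{\le k+1}=\iota_*\iota^*H_{\le k}$, which is the last assertion.

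(2) By \eqref{eq:lift} we may write $a=\delta_{k+1}\cdots\delta_nu$. Applying \eqref{eq:adjoint} $n-k$ times,
\[
S(p_{k+1}a,p_{n-k}b)=g(u,\delta_0\cdots\delta_{n-k-1}b)=(-1)^{n-k}g(\delta_{k+1}\cdots\delta_nu,b).
\]
This is \eqref{eq:residue}. By \eqref{eq:lift} again, a section of $G_{k-1}$ has the form $p_{k+1}((x-E)a')$ with $a'\in H_{\le k-1}\otimes\cO$. Its pairing with $p_{n-k}b$ is $\pm(a',b)$, which vanishes for degree reasons. Finally, $\rho H_j$ and $\rho H_{n-1-j}$ have the same dimension by Poincar\'e duality, so $G_{k-1}$ and $G_{n-1-k}$ have complementary ranks.
\end{proof}

\subsection{Yukawa couplings}
Let $\mathfrak m$ be the mirror map of the Euler-twisted theory \cite[\S5.5]{IMM}, and let
\[
\varpi(\tau)=1+\sum_{\rho(d)\ge2}\rho(d)!\,\big\langle[\mathrm{pt}]\psi^{\rho(d)-2}\big\rangle_{0,1,d}\,e^{\tau(d)}
\]
be the regularized quantum period. It is the $H^0$-component of the twisted $I$-function $I_0^\eu$.

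\begin{cor}\label{cor:yukawa}
For $\beta_1,\dots,\beta_{n-1}\in H^2(X)$ put $\tilde\beta_i=\iota^*\partial_{\beta_i}\mathfrak m(\tau)$. With the quantum product of $Z$ taken at $\iota^*\mathfrak m(\tau)$, we have
\[
\varpi(\tau)^2\int_Z\tilde\beta_1\bullet\cdots\bullet\tilde\beta_{n-1}
=\int_X(1-E)^{-1}(\beta_1\bullet_\tau\cdots\bullet_\tau\beta_{n-1}).
\]
\end{cor}

\begin{proof}
The section $\Omega=p_1(1)$ generates $G_0$. Differentiating \eqref{eq:solution} for $a=1$ gives $\chK(\Omega)=-\rho I^\eu_0(\tau,1)$ at $x=1$. Thus $\Omega$ corresponds to $\pm\varpi\cdot1_Z$ in $\SQDM_\amb(Z)$. By (b), the function $S(\Omega,\nabla_{\beta_1}\cdots\nabla_{\beta_{n-1}}\Omega)|_{x=1}$ equals the left-hand side up to a constant sign. By \eqref{eq:derivative} and \eqref{eq:residue}, it equals the right-hand side up to a constant sign. At the large radius limit both sides tend to $\int_X\rho\,\beta_1\cdots\beta_{n-1}$, and this fixes the sign.
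\end{proof}

\section{The intermediate connections}
\label{sec:intermediate}

In this section we determine $V_1,\dots,V_n$. As a by-product we obtain the model of $\cA$ used in \S\ref{sec:stability}.

\begin{thm}\label{thm:intermediate}
\begin{enumerate}
\item Let $1\le l\le\frac{n+1}{2}$. There is an isomorphism of connections on $B$
\[
V_l\cong(H_{l-1}\otimes\cO,d)\oplus p_l(V_l),
\]
and $\psi_\loc$ identifies $p_l(V_l)$ with the part $\rho H+H_{\ge l}$ of $\SQDM(K_X)|_{z=1}$.
\item Let $\frac{n+1}{2}\le l\le n$. Then $V_l$ is the direct sum of $(H_l\otimes\cO,d)$ and of a quotient of $V_{n+1}$. The latter corresponds to the quotient of $\SQDM_\eu|_{z=1}$ by $\Ker\rho\cap H_{\ge l}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $N_l=\Ker\delta_{l-1}=(x-E)(H_{l-1}\otimes\cO)\subset V_l$. By \eqref{eq:conn}, the projection $V_l\to(H_l\otimes\cO,d)$ is flat, and its kernel is $\im\delta_l$. For $a\in H_{l-1}$ it sends $(x-E)a$ to $-\rho a$. Since $\rho$ is injective on $H_{l-1}$, the projection maps $N_l$ isomorphically onto $\rho H_{l-1}\otimes\cO$. In particular
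\begin{equation}\label{eq:transversal}
N_l\cap\im\delta_l=0.
\end{equation}
Composing with a constant projection $H_l\to\rho H_{l-1}$ gives a flat retraction of $V_l$ onto the trivial connection $N_l$. By \eqref{eq:transversal} and induction, $\Ker p_l=N_l$. This proves the decomposition.

Every term with $d\ne0$ in \eqref{eq:solution} is divisible by $\rho$. Hence $\chK(p_ja)\equiv\pm e^\tau a$ modulo $\rho H$ for $a\in H_j$. By \eqref{eq:image}, we get $\chK(p_lV_l)=(\rho H+H_{\ge l})\otimes\cO$. This subspace is preserved by $L_\loc e^{\pi\sqrt{-1}\rho}$.

(2) Apply (1) to the dual $V_{n+1-l}$ of $V_l$. The annihilator of $\rho H+H_{\ge n+1-l}$ is $\Ker\rho\cap H_{\ge l}$.
\end{proof}

\begin{cor}\label{cor:model}
Let $l=\lfloor n/2\rfloor$. Then $p_l$ restricts to an isomorphism from the flat subbundle
\[
M=\bigoplus_{k\ne l}H_k\otimes\cO\subset V_l
\]
onto $\cA$.
\end{cor}

\begin{proof}
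We have $M=\im\delta_l$, so $p_l(M)\supset\cA$. By \eqref{eq:transversal}, $p_l$ is injective on $M$. By Hard Lefschetz, $\rk M=\dim H-\dim H_l=\dim\rho H=\rk\cA$.
\end{proof}

\section{Stability of the A-model Higgs bundle}
\label{sec:stability}

In this section we fix $\tau\in\bT$ such that $E$ has distinct eigenvalues $u_1,\dots,u_N$. We restrict everything to the curve $C=\pp^1\setminus\{u_1,\dots,u_N,\infty\}$, and we put $l=\lfloor n/2\rfloor$ and $m=n-1$.

\begin{rem}
The assumption holds for general $\tau$ if the small quantum cohomology is generically semisimple and generated by $H^2(X)$, as it is for toric Fano manifolds. Indeed, $\partial_\beta u_i$ is the eigenvalue of $\beta\,\bullet_\tau$ on the $i$th idempotent, so the functions $u_i$ are pairwise different.
\end{rem}

Choose an orthonormal basis $e_1,\dots,e_N$ of eigenvectors of $E$. Then
\begin{equation}\label{eq:resolvent}
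(a,Rb)=\sum_{i=1}^N\frac{(e_i,a)(e_i,b)}{x-u_i}.
\end{equation}
The subspace $H_{\le k}$ is isotropic when $2k<n$. Therefore
\begin{equation}\label{eq:noeigen}
e_i\notin H_{\le k}\qquad\text{for }2k<n.
\end{equation}

\subsection{Extension along the singular points}
Let $\overline\cA$ be the Deligne extension of $\cA|_C$ to $\pp^1$, with residue eigenvalues in $[0,1)$. The proof of Proposition \ref{prop:extension} shows that the singularities are regular and that these eigenvalues lie in $\{0,\frac12\}$. We use the eigenvalues as parabolic weights and write $\pdeg$ for the degree plus the sum of the weights. By the residue theorem, every flat subbundle has $\pdeg=0$.

Let $\overline G_k$ be the saturation of $G_k$ in $\overline\cA$, and give $\cE_k=\overline G_k/\overline G_{k-1}$ the induced parabolic structure. The \emph{A-model Higgs bundle} is
\[
\cE=\bigoplus_{k=0}^m\cE_k,\qquad\theta=\gr\nabla.
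\]
The flat pairing $S$ identifies $\overline\cA$ with its parabolic dual. By Theorem \ref{thm:ambient} (2) it induces parabolic isomorphisms
\begin{equation}\label{eq:selfdual}
\cE_{m-k}\cong\cE_k^\vee,
\end{equation}
for which $\theta$ is skew-adjoint. So it is enough to describe $\cE_k$ for $2k\le m$. For such $k$, define a sheaf $\overline J_k$ on $\pp^1$ by
\begin{equation}\label{eq:steiner}
0\longrightarrow H_{\le k-1}\otimes\cO(-\infty)\xrightarrow{\ x-E\ }H_{\le k}\otimes\cO\longrightarrow\overline J_k\longrightarrow0.
\end{equation}
The first map is injective on every fibre: at $\infty$ it is the inclusion, and at $u_i$ we use \eqref{eq:noeigen}. Thus $\overline J_k$ is a globally generated vector bundle with $H^0(\overline J_k)=H_{\le k}$.

\begin{prop}\label{prop:extension}
The maps $p_{k+1}$ induce the following identifications.
\begin{enumerate}
\item If $2k<m$, then $\cE_k=\overline J_k(\infty)$, and all its weights are zero.
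\item If $n$ is odd, so that $2l=m$, then
\[
\cE_l=\{a\in\overline J_l(\infty):(e_i,a(u_i))=0\text{ for all }i\}.
\]
The only possible non-zero weight is $\frac12$, at the points $u_i$. The sections of order at least $\frac12$ at $u_i$ are those of $(x-u_i)\overline J_l$.
\end{enumerate}
\end{prop}

\begin{proof}
For $2k\le m$ the map $\rho$ is injective on $H_k$. So $\xi$ is injective on $J_k$, and $p_{k+1}$ identifies $J_k$ with $\cE_k$ over $C$. We compare the extensions.

\emph{The point $\infty$.} By \eqref{eq:solution}, $V_0$ has a regular singularity with unipotent monodromy at $\infty$. If $a$ runs over bases of the $H_j$, the sections $p_j(a)$ form a frame of the Deligne extension, adapted to $F_\bullet$. This identifies the fibre at $\infty$ with $H$, and the fibre of $\overline\cA$ with $\rho H$. For $a\in H_j$, the section $x\,p_{j+1}(a)=x\nabla_xp_j(a)$ of $G_j$ is regular at $\infty$ with value $\pm\rho a$. Counting ranks, these sections with $j\le k$ generate $\overline G_k$. Hence $x\cdot H_k$ gives a frame of $\cE_k$ at $\infty$. It also gives a frame of $\overline J_k(\infty)$.

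\emph{The point $u=u_i$.} We identify $\cA$ with $M\subset V_l$ by Corollary \ref{cor:model}. By \eqref{eq:conn}, the trivial extension of $V_l$ has a simple pole at $u$, with residue
\[
v\longmapsto(e_i,v)\,(\sfd-l)e_i.
\]
This operator has rank at most one. Its trace is $\frac n2-l$, because $(e_i,\sfd e_i)=\frac n2$. Therefore the trivial extension of $M$ is the Deligne extension. If $n$ is even, the residue is nilpotent. If $n$ is odd, there is one weight $\frac12$, carried by the line spanned by $(\sfd-l)e_i$.

In this model $\overline G_{l-1}$ is the constant subbundle $H_{\le l-1}\otimes\cO$. Its weights are zero. For even $n$ this is clear. For odd $n$, if $(\sfd-l)e_i$ lay in $H_{\le l-1}$, then $e_i$ would lie in $H_{\le l}$, contrary to \eqref{eq:noeigen}. For $k\le l-1$, formula \eqref{eq:lift} shows that the inclusion $G_{k-1}\subset G_k$ is the map
\[
(x-E)(\sfd-k)^{-1}\colon H_{\le k-1}\otimes\cO\to H_{\le k}\otimes\cO.
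\]
By \eqref{eq:noeigen} it is injective on the fibre at $u$. Descending induction gives $\overline G_k=H_{\le k}\otimes\cO$ near $u$, and $\cE_k=\overline J_k$ there. Since $2k<m$ means $k\le l-1$, this proves (1).

Now let $n=2l+1$. Then $G_l$ consists of the sections $(\sfd-l)Ra$ with $a\in H_{\le l}\otimes\cO$. Near $u$ put
\[
\cW=\Ker\big(x-E\colon H\otimes\cO\to(H/H_{\le l})\otimes\cO\big).
\]
The annihilator of $H_{\le l}$ is $H_{\le l}$, which contains no eigenvector. Thus the map is surjective on every fibre, and $\cW$ is a subbundle whose fibre at $u$ is $\{w:(u-E)w\in H_{\le l}\}$. This fibre meets $H_l$ trivially, by \eqref{eq:degree} and the injectivity of $\rho$ on $H_l$. So $(\sfd-l)\cW$ is a subbundle of $M$, and it equals $\overline G_l$.

The map $w\mapsto a=(x-E)w$ identifies $\cW$ with $\{a\in H_{\le l}\otimes\cO:(e_i,a(u))=0\}$. It takes $\overline G_{l-1}$ to $(x-E)(H_{\le l-1}\otimes\cO)$. Finally, $(\sfd-l)w$ has order at least $\frac12$ exactly when $w(u)\in\cc e_i$, that is, when $a(u)=0$. This proves (2).
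\end{proof}

\subsection{Isotropic subbundles}
By a \emph{graded Higgs subbundle} we mean a $\theta$-invariant subbundle $K=\bigoplus K_k$ with $K_k\subset\cE_k$, given the induced parabolic structure.

\begin{lem}\label{lem:isotropic}
Every non-zero graded Higgs subbundle $K$ which is isotropic for $S$ has $\pdeg K<0$.
\end{lem}

\begin{proof}
We estimate the pieces below, above and in the middle degree separately. Let $2k<m$.

\emph{Below the middle.} A section of $K_k(-\infty)$ is an element $w$ of $H^0(\overline J_k)=H_{\le k}$. By \eqref{eq:derivative}, the class of $p_{n-k}(w)$ is $\theta_x^{m-2k}w$, so it lies in $K_{m-k}$. Since $K$ is isotropic, \eqref{eq:residue} and \eqref{eq:resolvent} give
\[
\sum_{i=1}^N\frac{(e_i,w)^2}{x-u_i}=0
\]
identically in $x$. The $u_i$ are distinct, so $w=0$. By Riemann-Roch on $\pp^1$,
\[
\pdeg K_k=\deg K_k=\chi(K_k(-\infty))\le0.
\]

\emph{Above the middle.} By \eqref{eq:selfdual}, $K_{m-k}$ is dual to a quotient bundle $Q$ of $\cE_k$, with zero weights. The bundle $Q(-\infty)$ is globally generated, because $\overline J_k$ is. Hence
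\[
\pdeg K_{m-k}=-\deg Q\le-\rk K_{m-k}.
\]

\emph{The middle.} Suppose that $n$ is odd. Let $a$ be a local section at $u_i$ of the saturation of $K_l$ in $\overline J_l(\infty)$. Then $(a,Ra)=0$, and the residue of this function is $(e_i,a(u_i))^2$. So $a$ belongs to $\cE_l$. Thus $K_l$ is already saturated in $\overline J_l(\infty)$, and by Proposition \ref{prop:extension} (2) its weights are zero.

We claim that $H^0(\cE_l)=0$. By \eqref{eq:steiner}, a section of $\overline J_l(\infty)$ is represented by $a_0+xa_1$ with $a_0,a_1\in H_{\le l}$. It lies in $\cE_l$ if and only if $(e_i,a_0+Ea_1)=0$ for all $i$, that is, $a_0=-Ea_1$. Then $Ea_1\in H_{\le l}$, which forces $a_1\in H_{\le l-1}$ since $\rho$ is injective on $H_l$. The section $(x-E)a_1$ is therefore zero in $\overline J_l(\infty)$. This proves the claim. It gives $\chi(K_l)\le0$, and so $\pdeg K_l\le-\rk K_l$.

Adding the three estimates, we find
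\[
\pdeg K\le-\sum_{2k\ge m}\rk K_k.
\]
It remains to see that the sum is non-zero. At $\infty$, the residue of $\theta$ is cup product with $\pm\rho$ on $\bigoplus_k\rho H_k$. By Hard Lefschetz, $\theta_x^{m-2k}\colon\cE_k\to\cE_{m-k}$ is therefore generically injective for $2k<m$. So $K_k\ne0$ implies $K_{m-k}\ne0$.
\end{proof}

\subsection{Polystability}

\begin{thm}\label{thm:stable}
Every graded Higgs subbundle $A\subset\cE$ satisfies $\pdeg A\le0$. If equality holds, then $\cE=A\oplus A^\perp$ as parabolic Higgs bundles. Thus $\cE$ is a direct sum of stable parabolic systems of Hodge bundles of degree zero.
\end{thm}

\begin{proof}
The orthogonal $A^\perp$ is a graded Higgs subbundle. Since $\cE/A^\perp\cong A^\vee$ and $\pdeg\cE=0$, we have $\pdeg A^\perp=\pdeg A$. The intersection $K=A\cap A^\perp$ is an isotropic graded Higgs subbundle. The sum map $(A\oplus A^\perp)/K\to K^\perp$ is a morphism of parabolic bundles and is generically an isomorphism. Hence
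\[
2\pdeg A=\pdeg A+\pdeg A^\perp\le\pdeg K+\pdeg K^\perp=2\pdeg K.
\]
By Lemma \ref{lem:isotropic}, $\pdeg A\le0$, and equality implies $K=0$. In that case $A\oplus A^\perp\to\cE$ is a generic isomorphism between parabolic bundles of the same parabolic degree, hence an isomorphism. The last assertion follows by splitting off non-zero graded Higgs subbundles of degree zero and minimal rank, one at a time.
\end{proof}

\begin{cor}\label{cor:vhs}
There is a polarized complex variation of Hodge structure on $C$ whose associated parabolic Higgs bundle is $(\cE,\theta)$. Moreover, the monodromy representation of $\cA|_C$ is semisimple.
\end{cor}

\begin{proof}
By Simpson \cite{Simpson}, a stable parabolic system of Hodge bundles of degree zero on a punctured curve, with logarithmic Higgs field, comes from a polarized complex variation of Hodge structure. Apply this to each summand in Theorem \ref{thm:stable}.

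Let $P\subset\cA|_C$ be a flat subbundle. Then $P\cap P^\perp$ is flat and isotropic, and it has parabolic degree zero. The saturation of its associated graded is an isotropic graded Higgs subbundle with $\pdeg\ge0$. By Lemma \ref{lem:isotropic} it vanishes. Thus $\cA|_C=P\oplus P^\perp$.
\end{proof}

\section{Bicubic in $\pp^2\times\pp^2$}
\label{sec:example}

In this section we take $X=\pp^2\times\pp^2$, with hyperplane classes $h_1,h_2$ and quantum relations $h_i^3=q_i$. Put
\[
a=3h_1,\qquad b=3h_2,\qquad s=a^3=27q_1,\qquad t=b^3=27q_2,\qquad c=1-s-t.
\]
Then $\rho=a+b$, and the discriminant at $x=1$ is $D=c^3-27st$.

\subsection{Yukawa couplings}
In the quantum cohomology ring we have
\[
\frac{1}{1-a-b}=\frac{(1+a+b+a^2+b^2-ab)(c^2+3c\,ab+9a^2b^2)}{D},\qquad\int_Xa^2b^2=81.
\]
Corollary \ref{cor:yukawa} gives the couplings
\[
\int_X\frac{h_1^3}{1-\rho}=\frac{9s(2+s+t)}{D},\qquad
\int_X\frac{h_1^2h_2}{1-\rho}=\frac{3(1-s-t)(1+2s-t)}{D},
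\]
together with the two obtained by symmetry. Up to normalization, these are the couplings computed from the mirror family in \cite{HKTY}.

\subsection{Hodge bundles}
For general $(q_1,q_2)$ the nine eigenvalues $s^{1/3}+t^{1/3}$ are distinct. We have $\overline J_0=\cO$. The bundle $\overline J_1$ is the cokernel of $(x,-3,-3)\colon\cO(-1)\to\cO^3$, so it is $\cO\oplus\cO(1)$. By Proposition \ref{prop:extension} and \eqref{eq:selfdual},
\[
\cE_0=\cO(1),\qquad\cE_1=\cO(1)\oplus\cO(2),\qquad\cE_2=\cO(-1)\oplus\cO(-2),\qquad\cE_3=\cO(-1),
\]
all with zero weights. The Higgs field has logarithmic poles at the nine eigenvalues and at $\infty$, and the resulting Higgs bundle is polystable by Theorem \ref{thm:stable}.

\end{document}
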